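\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{plain}
\newtheorem{innercustom}{Theorem}
\newenvironment{customthm}[1]{\renewcommand\theinnercustom{#1}\innercustom}{\endinnercustom}

\newcommand{\oc}{{!}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\CON}{\mathsf{CON}}
\newcommand{\pin}{\mathsf{pin}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\up}{{\uparrow}}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{Deciding Identities of Differentiation and Integration\\ in Convenient Vector Spaces}
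\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Convenient vector spaces form a model of differential linear logic in which one can also integrate. We give an algorithm that decides equations in this model. It applies to the whole simply typed differential $\lambda$-calculus extended with integrals, and to every diagram built from the structural maps of a differential linear category with antiderivatives. More generally, it applies to any two proofs in intuitionistic differential linear logic with antiderivatives, provided that the function hypotheses of their sequent take values in type variables. Derivatives, integrals, promotions and unknown smooth functions may be nested arbitrarily. For an equation with real parameters, the algorithm computes the set of parameters at which it holds. We also show that an equation which fails does so for finite-dimensional base types. The main step reduces the vanishing of a distribution on a space of distributions to a problem with one layer fewer, by means of an effective H\"older estimate.
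\end{abstract}

\section{Introduction}

An identity between derivatives of unknown smooth functions can be checked mechanically: one expands both sides by the chain rule and compares. This recipe is lost once integrals are allowed. For example, every smooth function $f$ on a vector space satisfies
\begin{equation}\label{pak}
\int_{-1}^{1}(3u^2+2u-1)\,f\big((u^3-u)^2x\big)\,\mathsf{d}u=0 .
\end{equation}
The part with coefficient $2u$ vanishes by symmetry, and the rest vanishes for a different reason, namely the substitution $w=u^3-u$. This is a rescaling of Pakovich's counterexample to the composition conjecture \cite{Pak}. Describing the identities of this one shape is the polynomial moment problem, which was solved by Pakovich and Muzychuk \cite{PM}. In a higher-order language the integrals are multiple and nested. The argument of $f$ may be an integral of another unknown function, or a function defined by an integral, or a distribution.

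The differential $\lambda$-calculus \cite{ER} and differential linear logic \cite{Ehr} are higher-order languages for differentiation, and differential categories \cite{BCS} provide their semantics. Blute, Ehrhard, and Tasson \cite{BET} showed that the category $\CON$ of convenient vector spaces \cite{FK,KM} is a model whose non-linear maps are the smooth maps. They then asked for an integral linear logic, and proposed $\CON$ as the guide to it. Ehrhard \cite{Ehr} and Cockett and Lemay \cite{CL} introduced antiderivatives in differential categories, and Lemay \cite{Lem} proved that $\CON$ has them. These results supply the operations of such a logic, together with a list of true equations. They leave open whether any effective system can capture \emph{all} the equations that are true in the model.

In this paper we show that the true equations form a decidable set, under one condition on their types which we call \emph{tameness}. It says that unknown functions take their values in type variables, that is, in arbitrary convenient vector spaces. There is no condition on the terms, on the types of their subterms, or on the order of the unknown functions. All types of the simply typed differential $\lambda$-calculus are tame, and so are all types in the language of \cite{Lem}, which has no internal hom. An unknown function whose values are used as \emph{scalars} is not tame, and we do not settle that case.

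We know of no earlier decision procedure for a higher-order calculus with integrals. The closest result is Plotkin's theorem \cite{Plo} that the rules of partial differentiation are complete and decidable. His language is first order and has no integrals, but it does allow scalar-valued unknowns, so neither result contains the other. For linear categories without differentiation, Hasegawa \cite{Has} obtained a form of effective coherence by rewriting. Free integro-differential rings \cite{GRR,RR} describe nested integrals in one variable, without composition of unknown functions. Rosenkranz, Gao, and Guo \cite{RGG} treat integral operators in several variables with linear substitutions, and conjecture that their relations are complete. Finally, a single identity such as (\ref{pak}) can be decided by holonomic methods \cite{Ber,Zei}; see also \cite{BB}. This known fact is the base of our induction.

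The idea of the proof is as follows. After an encoding, a term denotes a distribution on a space of distributions, and so on, to a finite depth. Each of its moments is computable, and we must decide whether all of them vanish. At depth one the moments satisfy a recurrence. At depth two they are indexed by monomials in the infinitely many moments of the inner distribution, and this method no longer applies. We show that one can compute finitely many inner moments of which all the others are H\"older functions, with a common exponent. It follows that the others need only be used up to a computable degree, and this lowers the depth by one.

\subparagraph*{Main Results:} The main technical result concerns a $\lambda$-calculus with derivatives, integrals and distributions, which is defined in Section \ref{termsec}.

\begin{customthm}{\ref{mainthm}}
Given a tame term $M$ with real parameters $z$, one can compute the set of those $z$ for which $M=0$ holds in all convenient vector spaces. This set is unchanged if the type variables range over finite-dimensional spaces only. In particular, equality of tame terms in $\CON$ is decidable.
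\end{customthm}

From it we obtain the following coherence theorem.

\begin{customthm}{\ref{cohthm}}
It is decidable whether two structural maps of the same tame type, in the language of closed differential linear categories with biproducts and antiderivatives, are equal in $\CON$.
\end{customthm}

\subparagraph*{Outline:} Section \ref{termsec} recalls convenient vector spaces and defines our terms, and Section \ref{nfsec} puts them in normal form. Section \ref{testsec} shows that terms are determined by their moments. Section \ref{momsec} treats depth one, and Section \ref{nestsec}, the core of the paper, treats arbitrary depth. In Section \ref{funsec} we eliminate unknown functions and prove Theorem \ref{mainthm}. Section \ref{cohsec} applies it to differential linear categories.

\subparagraph*{Conventions:} Composition is written in the applicative order. To \emph{compute} a subset of $\RR^n$ means to produce a first-order formula of ordered fields, without parameters, that defines it. Sentences of this language are decidable by Tarski's theorem \cite{BCR}. The letter $C$ denotes a constant that may change from line to line.

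\section{Convenient Vector Spaces and Integral Terms}\label{termsec}

In this section we list the facts about $\CON$ that we need, and then define terms (Definition \ref{termdef}) and tameness (Definition \ref{tamedef}). A convenient vector space is a Mackey-complete Hausdorff locally convex space, and the maps of $\CON$ are the bounded linear maps. A map is smooth if it preserves smooth curves.

\begin{proposition}[\cite{FK,KM,BET}]\label{facts}
Let $E$ and $F$ be convenient vector spaces.
\begin{enumerate}[(i)]
\item Convenient vector spaces and smooth maps form a Cartesian closed category. Bounded multilinear maps are smooth, and bounded linear functionals separate points. On Banach spaces, smooth means $C^\infty$ in the Fr\'echet sense.
\item The maps $c\mapsto c'(0)$ and $c\mapsto\int_0^1c(t)\,\mathsf{d}t$ from $C^\infty(\RR,E)$ to $E$ are bounded and linear, and they commute with bounded linear maps $E\to F$.
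\item There is a convenient vector space $\oc E$ of functionals on $C^\infty(E,\RR)$ that contains the point evaluations $\delta(x)$. The map $\delta:E\to\oc E$ is smooth. Every smooth $h:E\to F$ extends along $\delta$ to a unique bounded linear map $\mu\mapsto\pair{\mu}{h}$, and this pairing is bounded and bilinear.
\item The span of $\delta(E)$ is dense in $\oc E$ for the $c^\infty$-topology, for which smooth maps are continuous.
\item $\oc\RR^l$ is the space of compactly supported distributions on $\RR^l$.
\end{enumerate}
\end{proposition}

Our language names exactly these operations. Its treatment of $\oc$ is that of Moggi's monadic metalanguage \cite{Mog}.

\begin{definition}\label{termdef}
\textbf{Types} are built from the scalar type $R$ and type variables $X$ by finite products, $A\to B$ and $\oc A$. The empty product is written $\top$. \textbf{Terms} are those of the simply typed $\lambda$-calculus with finite products, with a constant of type $R$ for each rational number, and with the following constants at all types:
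\begin{gather*}
0:A\qquad +:A\times A\to A\qquad \cdot:R\times A\to A\qquad \partial,\ {\textstyle\int}:(R\to A)\to A\\
\delta:A\to\oc A\qquad \pair{-}{-}:\oc A\times(A\to B)\to B .
\end{gather*}
We write $\partial_tM$ for $\partial(\lambda t.M)$ and $\int M\,\mathsf{d}t$ for $\int(\lambda t.M)$.
\end{definition}

An \textbf{interpretation} assigns a convenient vector space to each type variable. Then $R$ denotes $\RR$, the type $A\to B$ denotes $C^\infty(A,B)$, $\partial$ is the derivative at $0$, and $\int$ is the integral over $[0,1]$. Each term denotes a smooth map. We use the same symbols for types and terms as for their denotations. The directional derivative of $f$ is the term $\partial_tf(x+t\cdot y)$, and the antiderivative integral of \cite{Lem} sends $g$ to $\int g(t\cdot x,x)\,\mathsf{d}t$.

\begin{definition}\label{tamedef}
\textbf{Input types} $P$ and \textbf{output types} $B$ are defined by
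\[
P::=R\mid B\to X\mid\oc P\mid P_1\times\dots\times P_n\qquad\quad
B::=R\mid X\mid P\to B\mid\oc B\mid B_1\times\dots\times B_n .
\]
A type variable $X$ counts as an input type, by identifying it with $\top\to X$. A term is \textbf{tame} if its free variables have input types and it has an output type.
\end{definition}

We also allow types that take this form after currying and distributing $\to$ over $\times$, since those isomorphisms are given by terms. Thus every type built from type variables by $\times$ and $\to$ is both an input and an output type.

For a term $z:R^n,\ x:P\vdash M:B$, in which the scalar variables $z$ have been singled out as parameters, put
\[
Z(M)=\{z\in\RR^n\mid M(z,x)=0\text{ for every interpretation and every }x\}.
\]
Our aim is to compute $Z(M)$. Taking $n=0$ and $M=M_1-M_2$ then decides whether $M_1=M_2$.

\section{Normal Forms}\label{nfsec}

In this section we show that tame terms have normal forms. We treat a variable of product type as a tuple of variables, so that each free variable has type $R$, $\oc P$ or $B\to X$.

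\begin{definition}
A \textbf{prefix} $L$ is a finite composite of operators of the forms
\[
c\cdot(-)\qquad\partial_t(-)\qquad{\textstyle\int}(-)\,\mathsf{d}t\qquad\pair{\mu}{\lambda y.(-)},
\]
where $c$ is a rational number or a scalar variable, $\mu$ is a variable of an input type $\oc P$, and $y$ is a tuple of variables of type $P$. An operator of the last kind is a \textbf{pairing}. The \textbf{normal terms} of types $R$, $X$ and $\oc B$ are the finite sums
\[
\sum_iL_i\,1,\qquad\sum_iL_i\,f_i(v_i),\qquad\sum_iL_i\,\delta(v_i),
\]
respectively, where the $L_i$ are prefixes, the $f_i$ are variables and the $v_i$ are normal. The normal terms of product type are the tuples of normal terms, and those of type $P\to B$ are the terms $\lambda x.v$ with $v$ normal.
\end{definition}

\begin{proposition}\label{nf}
From a tame term one can compute a normal term, in the same context, with the same denotation in every interpretation.
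\end{proposition}
\begin{proof}
Let $\equiv$ be the congruence generated by $\beta\eta$-conversion, the commutative monoid laws for $+$, and the following equations:
\begin{itemize}
\item $c=c\cdot1$ for scalars $c$, \ $1\cdot M=M$, \ $\pair{\delta(M)}{h}=h(M)$, \ and $\pair{\mu}{\delta}=\mu$;
\item each prefix operator preserves finite sums;
\item the operations $M\mapsto M(a)$, $\pi_i(M)$, $\pair{M}{h}$ and $M\cdot a$ preserve finite sums and commute with the prefix operators, bound variables being renamed as needed.
\end{itemize}
These hold in $\CON$, and $\equiv$ is recursively enumerable. So it suffices to show that a tame term is $\equiv$ to some normal term, which a search will then find. We use Tait's method \cite{Tai}.

In contexts of input types, define the \emph{good} terms of an arbitrary type as follows. A term of type $R$ or $X$ is good if it is $\equiv$ to a normal term. A term of type $\oc A$ is good if it is $\equiv$ to a sum $\sum L_i\delta(M_i)$ with each $M_i$ good. A term of product type is good if its projections are. A term $M$ of function type is good if $M(a)$ is good for every good $a$ in every larger context. By induction on the type, good terms are closed under $\equiv$, weakening, renaming, finite sums and prefixes.

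A simultaneous induction on types shows that variables of input type are good and that good terms of output type are $\equiv$ to normal terms. For a variable $\mu:\oc P$ we use $\mu\equiv\pair{\mu}{\lambda y.\delta(y)}$. For a variable $f:B\to X$, a good argument has a normal form $v$, and $f(v)$ is normal. For a good $M:P\to B$ we use $M\equiv\lambda x.M(x)$. The other cases are immediate.

The constants are good. This is clear for the rationals, $0$, $+$ and $\delta$. For the others it follows from
\[
\Big\langle\sum L_i\delta(M_i),h\Big\rangle\equiv\sum L_i\,h(M_i),\qquad\Big(\sum L_i1\Big)\cdot M\equiv\sum L_iM,\qquad
\partial h\equiv\partial_th(t),\qquad{\textstyle\int}h\equiv{\textstyle\int}h(t)\,\mathsf{d}t .
\]
By the usual induction on terms, substituting good terms for the free variables of any term gives a good term. Applying this to the identity substitution proves the claim.
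\end{proof}

\section{Simple Points and Tests}\label{testsec}

Until Section \ref{funsec} we set unknown functions aside. Call a type or a tame term \textbf{plain} if all input types occurring in its typing are built from $R$ and type variables by $\oc$ and products alone. Output types $P\to B$ are still allowed. In this section we show that a plain term is determined by its moments (Proposition \ref{sep}), and we use this to remove the type variables.

\begin{definition}
Fix an interpretation. The \textbf{simple points} of a plain input type are: all points of $R$ and of $X$; the tuples of simple points; and, in $\oc P$, the finite linear combinations of points $\delta(y)$ with $y$ simple. The \textbf{tests} on a plain output type are the following bounded linear functionals:
\begin{enumerate}[(i)]
\item on $R$, the identity, and on $X$, every bounded linear functional;
\item on a product, a projection followed by a test;
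\item on $P\to B$, evaluation at a simple point followed by a test;
\item on $\oc B$, the maps $\mu\mapsto\pair{\mu}{\varphi_1\cdots\varphi_k}$, where $k\geq0$ and the $\varphi_i$ are tests on $B$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{dense}
A smooth map on a plain input type that vanishes at all simple points is zero.
\end{lemma}
\begin{proof}
We use induction on the type. For a product, treat one factor at a time. For a map $h$ on $\oc P$, apply the hypothesis to each variable of $(y_1,\dots,y_k)\mapsto h(\sum c_i\delta(y_i))$. This shows that $h$ vanishes on the span of $\delta(P)$, and Proposition \ref{facts}(iv) finishes the proof.
\end{proof}

Let $M=\sum_iL_i\delta(v_i)$ be a plain normal term of type $\oc B$, and evaluate it at a simple point. Each pairing in $L_i$ becomes a finite weighted sum over simple values of its bound variables. A \textbf{branch} is a choice of $i$ together with one term from each of these sums in turn. Each branch has a Euclidean space, whose coordinates are the variables bound by $\partial$ and $\int$ in $L_i$. Let $T$ be the disjoint union of these spaces and let $K\subseteq T$ be the union of their unit cubes. The $v_i$ define a smooth map $v:T\to B$, and the prefixes define a distribution $u$ on $T$, such that
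\begin{equation}\label{unfold}
M=\pair{u}{\delta\circ v},\qquad|u(g)|\leq C\|g\|_{r,K}.
\end{equation}
Here $r$ is the largest number of operators $\partial$ in any $L_i$, and $\|g\|_{r,K}$ is the supremum on $K$ of the derivatives of $g$ of order at most $r$. We call (\ref{unfold}) the \textbf{unfolding} of $M$ at the simple point. Note that $r$ does not depend on the point.

\begin{proposition}\label{sep}
Let $M$ be a plain term and $x$ a simple point. If every test vanishes at $M(x)$, then $M(x)=0$.
\end{proposition}
\begin{proof}
Let $T$ be a finite disjoint union of Euclidean spaces. Call $v:T\to B$ a \emph{normal family} if on each component it has the form $t\mapsto M(t,x)$, with $M$ plain and normal, $t$ a tuple of scalar variables and $x$ simple. We prove the following by induction on $B$, which suffices by Proposition \ref{nf}:
\begin{quote}
If $v$ is a normal family, $u$ is a compactly supported distribution on $T$, and every test vanishes at $\pair{u}{v}$, then $\pair{u}{v}=0$.
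\end{quote}
This is clear for $R$, for $X$ and for products. For $P\to B$, the hypothesis for $B$ shows that $\pair{u}{v}$ vanishes at simple points, and Lemma \ref{dense} applies.

For $\oc B$, unfolding reduces us to an element $\pair{u}{\delta\circ v}$, where $v:T\to B$ is a normal family. We are given that $u$ annihilates all polynomials in the functions $\varphi\circ v$, with $\varphi$ a test on $B$. By Weierstrass approximation it annihilates all smooth functions of finitely many of them. We must show that $u(F\circ v)=0$ for every smooth $F:B\to\RR$.

Let $u$ have order $r$, and let $\chi$ be a compactly supported smooth function equal to $1$ near a compact neighbourhood $K$ of the support of $u$. Let $\mathcal H$ be the Sobolev space $H^{-\sigma}(T)$, with $\sigma$ so large that $t\mapsto\delta_t\in\mathcal H$ is of class $C^r$. The map
\[
\Lambda:\mathcal H\to B,\qquad\Lambda(a)=\pair{\chi a}{v},
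\]
is bounded and linear, and $\Lambda(\delta_t)=v(t)$ near $K$. Let $\mathcal H_0$ be the common kernel of the functionals $\varphi\circ\Lambda$. By the induction hypothesis $\Lambda(\mathcal H_0)=0$. Hence $\Lambda=\Lambda\circ\pi$, where $\pi$ is the orthogonal projection onto $\mathcal H_0^\perp$.

Since $\mathcal H$ is separable, there are tests $\varphi_1,\varphi_2,\dots$ such that the vectors representing the $\varphi_i\circ\Lambda$ span a dense subspace of $\mathcal H_0^\perp$. Let $\pi_n$ be the orthogonal projection onto the span of the first $n$ of them. Then $\pi_n\to\pi$ uniformly on compact sets, so $\pi_n\delta_t\to\pi\delta_t$ together with all derivatives in $t$ of order at most $r$, uniformly on $K$. The function $F\circ\Lambda$ is Fr\'echet smooth, so
\[
F(\Lambda\pi_n\delta_t)\longrightarrow F(v(t))\quad\text{in the seminorm }\|\cdot\|_{r,K}.
\]
Near $K$, the left side is a smooth function of $\varphi_1(v(t)),\dots,\varphi_n(v(t))$. It is therefore annihilated by $u$, and so is its limit.
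\end{proof}

\begin{corollary}\label{ground}
If $M$ is plain, then $Z(M)$ is unchanged when every type variable is replaced by $\oc R$.
\end{corollary}
\begin{proof}
We may assume that $M$ is normal. Suppose that $z\notin Z(M)$. By Lemma \ref{dense} and Proposition \ref{sep}, in some interpretation there are a simple point $x$ and a test $\varphi$ with $\varphi(M(z,x))\neq0$. For each type variable, let $e_1,\dots,e_a$ be its vectors occurring in $x$ and $\varphi$, and let $\ell_1,\dots,\ell_b$ be its functionals occurring in $\varphi$. The number $\varphi(M(z,x))$ depends on these only through the values $\ell_i(e_j)$. This follows by induction on the output type: at $X$ the term is a sum of prefixes applied to variables, whose values are among the $e_j$, and at $\oc B$ one unfolds and applies the hypothesis to each factor of the test. The same values occur in $\oc\RR$ if we take $e_j=\delta(j)$ and let $\ell_i$ be the pairing with an interpolating polynomial. So $M(z,-)\neq0$ in that interpretation too. The converse is trivial.
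\end{proof}

Call a plain type or term \textbf{ground} if its typing has no type variables. A ground input type $P$ is also an output type, and its tests form a countable set, whose members we call the \textbf{coordinates} of $P$. Thus the coordinates of $\oc P$ are indexed by the monomials in the coordinates of $P$.

A simple point or test of a ground type is \textbf{rational} if all real numbers used to build it are rational. Such points and tests are given by terms, and they can be effectively enumerated. The value of a test depends continuously on the numbers used to build it, so rational tests suffice in Proposition \ref{sep}.

\begin{lemma}\label{coord}
Let $P$ be a ground input type.
\begin{enumerate}[(i)]
\item If $x:P\vdash M:B$ is ground and $\varphi$ is a rational test, then $\varphi\circ M$ is a polynomial with rational coefficients in finitely many coordinates of $x$, and this polynomial can be computed.
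\item For a finite set $\zeta$ of coordinates of $P$, one can compute rational simple points $\omega_a$, for $a\in\zeta$, such that $a(\omega_a)=1$ and $b(\omega_a)=0$ for all other $b\in\zeta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The term $\varphi\circ M$ has a normal form $\sum L_i1$. Each prefix operator sends polynomials in coordinates to such polynomials. In particular, a pairing $\pair{\mu}{\lambda y.(-)}$ replaces each monomial in the coordinates of $y$ by the corresponding coordinate of $\mu$.

(ii) We use induction on $P$. Only the case $\oc P$ needs an argument. The members of $\zeta$ are distinct monomials in a finite set $\zeta'$ of coordinates of $P$. By induction, rational simple points of $P$ attain every value in $\QQ^{\zeta'}$. Distinct monomials are linearly independent as functions on $\QQ^{\zeta'}$, so suitable rational combinations of Dirac distributions at these points are dual to them.
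\end{proof}

For $s\in\RR^\zeta$ and $x\in P$, define the term
\[
\pin(s,x)=x+\sum_{a\in\zeta}\big(s_a-a(x)\big)\cdot\omega_a .
\]
For fixed $s$, it is affine in $x$ and its image is $\{x\mid\zeta(x)=s\}$. Substituting it for $x$ therefore turns finitely many coordinates of an input into scalar variables.

\section{Moments of Polynomials}\label{momsec}

In this section we compute $Z(M)$ for ground terms of type $\oc R^N$. The first lemma is a standard instance of the holonomic zero test \cite{Zei}. We use the following consequence of Bernstein's theory \cite{Ber,Cou}. Let $\KK$ be a field of characteristic zero, $p\in\KK[\lambda,t_1,\dots,t_l]$ and $w\in\KK[t_1,\dots,t_l]$. Then there are a nonzero differential operator $\Theta\in\KK[\lambda]\langle\partial/\partial\lambda\rangle$ and polynomials $q_i\in\KK[\lambda,t]$ such that
\begin{equation}\label{tele}
\Theta\big(pe^{\lambda w}\big)=\sum_{i=1}^l\frac{\partial}{\partial t_i}\big(q_ie^{\lambda w}\big).
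\end{equation}
Indeed, the module $\KK[\lambda,t]e^{\lambda w}$ is holonomic. Its quotient by the images of the $\partial/\partial t_i$ is therefore holonomic over the Weyl algebra in $\lambda$, and so every element of the quotient has a nonzero annihilator.

\begin{lemma}\label{holo}
Let $\KK$ be the fraction field of $\QQ[z]/\mathfrak p$, for a given prime ideal $\mathfrak p$. Let $E\in\KK[[\lambda]]$ be a given finite sum of series $\int_{[0,1]^l}p(\lambda,t)e^{\lambda w(t)}\,\mathsf{d}t$, integrated term by term. One can decide whether $E=0$.
\end{lemma}
\begin{proof}
We first find a nonzero operator that annihilates $E$. Two nonzero operators have a nonzero common left multiple, which can be found by search, so it is enough to treat one integral. Find (\ref{tele}) by search and integrate it. This expresses $\Theta E$ as a sum of series of the same form over the faces of the cube. By induction on $l$ we find $\Theta'\neq0$ with $\Theta'\Theta E=0$. When $l=0$ we already have $\Theta E=0$.

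Write $E=\sum a_n\lambda^n$. The differential equation gives a recurrence which, for $n$ beyond an explicit bound, expresses $b(n)a_n$ as a linear combination of earlier coefficients, where $b\in\KK[n]$ is nonzero. The integer roots of $b$ can be computed: clear denominators and reduce modulo a Gr\"obner basis of $\mathfrak p$ to obtain polynomials over $\QQ$. So $E=0$ if and only if an explicit finite list of the $a_n$ vanishes.
\end{proof}

\begin{proposition}\label{base}
One can compute $Z(M)$ for every ground term $M$ of type $\oc R^N$.
\end{proposition}
\begin{proof}
Write $M=\sum L_i\delta(v_i)$ in normal form. By Lemma \ref{coord}, each $v_i$ is a polynomial in the coordinates of the variables in its scope.

Suppose first that all free variables are scalars. We may take all of them to be parameters $z$, since the others can be universally quantified afterwards. The prefixes contain no pairings. For $\xi\in\RR^N$, the series
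\[
\pair{M}{y\mapsto e^{\lambda\,\xi\cdot y}}=\sum_na_n(z,\xi)\lambda^n
\]
has the form in Lemma \ref{holo}, with coefficients in $\QQ[z,\xi]$. Powers of linear forms span the polynomials, so $z\in Z(M)$ if and only if $a_n(z,\xi)=0$ for all $n$ and $\xi$. For $k=0,1,2,\dots$, compute the minimal primes of $(a_0,\dots,a_k)$, as in \cite{GTZ}, and use Lemma \ref{holo} to decide whether each of them contains all the $a_n$. By Hilbert's basis theorem this eventually holds. At that stage $a_0,\dots,a_k$ have the same common zeros as the whole sequence, and we have computed $Z(M)$.

Now suppose that $M$ has a free variable $\mu:\oc P$. Let $\zeta$ be the finite set of coordinates of $\mu$ that occur in the polynomials $v_i$, and let $k$ bound the number of pairings against $\mu$ in each $L_i$. Substitute $\pin(s,\nu)$ for $\mu$. The $v_i$ then depend on $s$ but not on $\nu$. With the other variables fixed, $M$ therefore has the form
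\[
\sum_{j\leq k}G_j(\nu,\dots,\nu),
\]
where $G_j$ is bounded, symmetric and $j$-linear. Put $\nu=c_1\delta(y_1)+\dots+c_k\delta(y_k)$. The coefficient of $c_1\cdots c_j$ in the result is $j!\,G_j(\delta(y_1),\dots,\delta(y_j))$, and these values determine $G_j$. So $Z(M)$ is unchanged if we replace $\mu$ by $\pin(s,\sum c_i\delta(y_i))$, where $s$, $c_i$ and $y_i:P$ are new variables that are not parameters.

This replaces $\mu$ by scalars and by finitely many variables of smaller type. We normalize and repeat. The multiset of sizes of the types of the non-scalar free variables decreases each time, so we reach the first case.
\end{proof}

\section{Nested Distributions}\label{nestsec}

In this section we compute $Z(M)$ for all ground terms. Consider an unfolding $\pair{u}{\delta\circ v}$. Its tests are the values of $u$ on monomials in the infinitely many functions $\varphi\circ v$. Lemma \ref{holder} shows that if finitely many of these functions control the rest by a H\"older estimate, then the rest are only needed to bounded degree. Lemma \ref{control} shows that such an estimate can be computed. Theorem \ref{nest} puts the two together.

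The proof of the first lemma is a partition of unity argument of Whitney's kind. It may be compared with theorems on differentiable composite functions, such as Glaeser's \cite{Gla}, but it needs no regularity of $\Phi$ beyond smoothness.

\begin{lemma}\label{holder}
Let $T$ be a finite disjoint union of Euclidean spaces, $K\subseteq T$ a compact set, and $u$ a distribution with $|u(g)|\leq C\|g\|_{r,K}$. Let $\Phi:T\to\RR^N$ and $\psi:T\to\RR^J$ be smooth, and suppose that for some integer $m\geq1$,
\[
|\psi(t)-\psi(t')|^m\leq C\,|\Phi(t)-\Phi(t')|\qquad(t,t'\in K).
\]
If $u(H(\Phi)\,Q(\psi))=0$ for all polynomials $H$ and all polynomials $Q$ of degree at most $mr$, then $u(Q(\psi))=0$ for every polynomial $Q$.
\end{lemma}
\begin{proof}
By Weierstrass approximation, the hypothesis holds for smooth $H$. For $0<\eta\leq1$, take a smooth partition of unity $(\chi_i)$ on $\RR^N$ whose supports have diameter at most $C\eta$ and overlap a bounded number of times, and whose derivatives of order $a$ are $O(\eta^{-a})$. Keep the finitely many $i$ for which the support of $\chi_i$ meets $\Phi(K)$, and for each choose $t_i\in K$ with $\Phi(t_i)$ in that support.

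Given $Q$, let $Q_i$ be its Taylor polynomial of degree $mr$ at $\psi(t_i)$. By hypothesis $u$ annihilates each $\chi_i(\Phi)Q_i(\psi)$, so
\[
u(Q(\psi))=u(g_\eta),\qquad g_\eta=\sum_i\chi_i(\Phi)\,(Q-Q_i)(\psi).
\]
If $t\in K$ and $\Phi(t)$ lies in the support of $\chi_i$, then $|\psi(t)-\psi(t_i)|\leq C\eta^{1/m}$. Hence the derivatives of $(Q-Q_i)(\psi)$ of order $b\leq r$ at $t$ are $O(\eta^{(mr+1-b)/m})$. By the Leibniz rule, a derivative of $g_\eta$ of order at most $r$ at $t$ is a sum of boundedly many terms of size $O(\eta^{(mr+1-b)/m-a})$, with $a+b\leq r$. Each of these exponents is at least $1/m$. So $\|g_\eta\|_{r,K}\to0$ as $\eta\to0$, and $u(Q(\psi))=0$.
\end{proof}

The factors $Q(\psi)$ in the hypothesis cannot be omitted. Take $\Phi=(\epsilon,\epsilon t)$ and $\psi=\epsilon t^2$ on the unit square, for which the estimate holds with $m=1$. The distribution $u(g)=\int_0^1(6t^2-6t+1)\frac{\partial g}{\partial\epsilon}(0,t)\,\mathsf{d}t$ annihilates every function of $\Phi$, but $u(\psi)=1/30$.

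We next need the uniform \L ojasiewicz inequality \cite{KS}. For all $l$ and $d$ there is an $m$ with the following property: if $G:\RR^l\to\RR^N$ is a polynomial map of degree at most $d$, with zero set $Y$, then for some $C$,
\begin{equation}\label{loj}
\operatorname{dist}(w,Y)^m\leq C\,|G(w)|\qquad(w\in[0,1]^l).
\end{equation}
Here we set $\operatorname{dist}(w,\emptyset)=1$.

\begin{lemma}\label{control}
Let $B$ be a ground output type such that $Z$ can be computed for all ground terms of type $B$. Enumerate the rational tests on $B$ as $\varphi_1,\varphi_2,\dots$, padding with zeros if necessary. Let $z:R^n,\ w:R^l,\ x:P\vdash G:B$ be ground, and put $G_j=\varphi_j\circ G$.

Then one can compute integers $N,m\geq1$ with the following property. Let $\zeta$ be the set of coordinates of $x$ occurring in $G_1,\dots,G_N$. For every $z\in\RR^n$ there is a nonzero polynomial $q_z$ on $\RR^\zeta$ such that, whenever $q_z(\zeta(x))\neq0$, every $G_j$ satisfies
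\[
|G_j(z,w,x)|^m\leq C\sum_{i\leq N}|G_i(z,w,x)|\qquad(w\in[0,1]^l),
\]
with a constant $C$ depending on $j$, $z$ and $x$.
\end{lemma}
\begin{proof}
By Lemma \ref{coord}, the $G_j$ are polynomials in $z$, $w$ and the coordinates of $x$. For a given $N$, let $\zeta$ be as in the statement and let $Y_{z,s}\subseteq\RR^l$ be the set of $w$ at which $G_1,\dots,G_N$ vanish when $\zeta(x)=s$. Let
\[
W=Z\big(G(z,w,\pin(s,x))\big),
\]
with parameters $(z,w,s)$. By assumption $W$ can be computed. By Proposition \ref{sep} and Lemma \ref{dense}, $(z,w,s)\in W$ if and only if $G_j(z,w,x)=0$ for all $j$ and all $x$ with $\zeta(x)=s$. Consider the condition
\begin{equation}\label{cert}
\text{for every }z\in\RR^n,\text{ the set }\{s\mid(z,w,s)\in W\text{ for all }w\in Y_{z,s}\}\text{ is dense in }\RR^\zeta .
\end{equation}
This is a first-order sentence, so we can decide it for each $N$.

\emph{Step 1: condition (\ref{cert}) holds for large $N$.} Let $\mathfrak p\subseteq\QQ[z]$ be a prime ideal and $S=\QQ[z]/\mathfrak p$. Let $\KK$ be the fraction field of the polynomial ring over $S$ in all the coordinates of $x$. The ring $\KK[w]$ is Noetherian, so for some $N$ the elements $G_1,\dots,G_N$ generate an ideal of $\KK[w]$ that contains every $G_j$.

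Let $S'=S[\zeta]$, let $\KK'$ be its fraction field, and let $I=(G_1,\dots,G_N)\subseteq S'[w]$. The ideal $I'=I\KK'[w]\cap S'[w]$ is finitely generated, so $qI'\subseteq I$ for some nonzero $q\in S'$. Expand $G_j$ in monomials in the coordinates outside $\zeta$, with coefficients in $S'[w]$. These monomials are linearly independent over $\KK'$, and $G_j$ is zero in
\[
\KK[w]/I\KK[w]=\KK\otimes_{\KK'}\big(\KK'[w]/I\KK'[w]\big).
\]
So all the coefficients lie in $I'$. Thus a single $q$ has the property that every $qG_j$ is a polynomial combination of $G_1,\dots,G_N$ modulo $\mathfrak p$.

Choose a coefficient $c\in\QQ[z]\setminus\mathfrak p$ of $q$, viewed as a polynomial in $\zeta$. Let $z$ be a real zero of $\mathfrak p$ with $c(z)\neq0$. Then the set in (\ref{cert}) contains the dense set $\{s\mid q(z,s)\neq0\}$, and it remains dense when $N$ is increased. Start with $\mathfrak p=0$ and repeat the argument for the minimal primes of $\mathfrak p+(c)$. The dimension drops each time, so finitely many primes account for all $z$. The largest of the resulting values of $N$ satisfies (\ref{cert}).

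\emph{Step 2: the estimate.} Find by search an $N$ that satisfies (\ref{cert}). For each $z$, the complement of the set in (\ref{cert}) is semialgebraic with empty interior, so it lies in the zero set of a nonzero polynomial $q_z$ \cite{BCR}. Next find an $m$ such that (\ref{loj}) holds for $(G_1,\dots,G_N)$ as a function of $w$, for all $z$ and $s$, with $C$ depending on $z$ and $s$. Such an $m$ exists because the degree in $w$ is bounded. For each $m$ the requirement is a first-order sentence, so a search finds one.

Suppose that $s=\zeta(x)$ and $q_z(s)\neq0$. Each polynomial $G_j(z,-,x)$ vanishes on $Y_{z,s}$, and it is Lipschitz on bounded sets. Hence $|G_j(z,w,x)|\leq C\operatorname{dist}(w,Y_{z,s})$ on the cube, and (\ref{loj}) gives the result.
\end{proof}

\begin{theorem}\label{nest}
One can compute $Z(M)$ for every ground term $M$.
\end{theorem}
\begin{proof}
Define the \emph{depth} of an output type as follows: $R$ has depth $0$, a product has the largest depth of its factors, $P\to B$ has the depth of $B$, and $\oc B$ has depth one more than $B$. We use induction on the depth of the type of $M$, for all contexts at once.

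For a product we intersect the sets for the components, and for $P\to B$ we move the argument into the context. For $R$, Lemma \ref{coord} shows that $M$ is a polynomial in $z$ and finitely many coordinates, which take arbitrary values, so $Z(M)$ is the set where its coefficients vanish. It remains to treat a normal term
\[
z:R^n,\ x:P\vdash M=\sum_iL_i\,\delta(v_i):\oc B,
\]
assuming the result for types whose depth is at most that of $B$. Let $r$ be as in (\ref{unfold}).

\emph{Step 1: computing the bounds.} For each pair $i,i'$, give $L_i$ and $L_{i'}$ disjoint bound variables, using two copies when $i=i'$. Let $w=(t,t')$ be the variables bound by $\partial$ and $\int$. Consider each of the finitely many ways of identifying tuples of the same type among those bound by the pairings in $L_i$ and $L_{i'}$. Each way gives a term
\[
G(z,w,\tilde x)=v_i-v_{i'}
\]
of type $B$, where $\tilde x$ consists of $x$ and the tuples that remain distinct. Apply Lemma \ref{control} to all these terms, and let $N$ and $m$ be the largest values obtained. Put $\Phi=(\varphi_1,\dots,\varphi_N):B\to R^N$.

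\emph{Step 2: the estimate holds at a dense set of simple points.} Say that a simple point has \emph{width} $b$ if every combination of Dirac distributions in it, at every level, is written with exactly $b$ terms. Zero weights are allowed, so every simple point has all sufficiently large widths. The points $x(\theta)$ of width $b$ are parametrized by the vector $\theta$ of all their weights and scalars. They share a tree shape, whose root is $x$, and in which the children of a node are the points carrying the Dirac distributions of its components.

A pair of branches selects a bounded number of nodes, and the selected nodes together with the root form a subtree. Recording which pairings select the same node gives one of the terms $G$ of Step 1, and the values at the root and the selected nodes give a point $\tilde x(\theta)$. Let $\zeta$ be the set of coordinates attached to $G$ by Lemma \ref{control}.

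We claim that for large $b$ the polynomial map $\theta\mapsto\zeta(\tilde x(\theta))$ is onto $\RR^\zeta$. The scalar components of the nodes are entries of $\theta$, and may be set freely. In each component of type $\oc P'$ of the root or of a selected node, give the selected children weight zero. By Lemma \ref{coord}(ii), a fixed number of the unselected children suffices to give the relevant coordinates of this component any prescribed values. Unselected children have no selected descendants, so these choices are independent. This proves the claim.

Fix $z$ and a large $b$. By the claim, $q_z(\zeta(\tilde x(\theta)))$ is a nonzero polynomial in $\theta$, for each of the finitely many pairs of branches. Call $\theta$ \emph{generic} if none of these polynomials vanishes. Generic $\theta$ are dense. For generic $\theta$, let $\pair{u}{\delta\circ v}$ be the unfolding of $M$ at $(z,x(\theta))$. Lemma \ref{control} gives, for every $j$,
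\begin{equation}\label{est}
|\varphi_j(v(t))-\varphi_j(v(t'))|^m\leq C\,|\Phi(v(t))-\Phi(v(t'))|\qquad(t,t'\in K).
\end{equation}

\emph{Step 3: lowering the depth.} Up to canonical isomorphism, $B$ is a finite product of types $P_a\to\oc B_a$. Here either $B_a$ has smaller depth than $B$, or $B_a=\top$ and $\oc\top$ stands for $R$. Write $v_i^a$ for the components of $v_i$. For each sequence $\mathbf a=(a_1,\dots,a_j)$ with $0\leq j\leq mr$, take new variables $p_h:P_{a_h}$ and put
\[
M_{\mathbf a}=\sum_iL_i\,\Big\langle v_i^{a_1}(p_1),\ \lambda y_1.\cdots\big\langle v_i^{a_j}(p_j),\ \lambda y_j.\ \delta\big(\Phi(v_i),y_1,\dots,y_j\big)\big\rangle\cdots\Big\rangle .
\]
This is a ground term of type $\oc(R^N\times B_{a_1}\times\dots\times B_{a_j})$. If $B$ has depth $0$, this type is $\oc R^N$. Otherwise its depth is at most that of $B$. So each $Z(M_{\mathbf a})$ can be computed, by Proposition \ref{base} or by the induction hypothesis. We finish by proving that
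\[
Z(M)=\bigcap_{\mathbf a}Z(M_{\mathbf a}).
\]

Fix $z$ and a simple point $x$, with unfolding $\pair{u}{\delta\circ v}$. As $\mathbf a$ and the simple points $p_h$ vary, the tests of the $M_{\mathbf a}$ take precisely the values
\begin{equation}\label{vals}
u\big(H(\Phi\circ v)\,(\psi_1\circ v)\cdots(\psi_j\circ v)\big)=\big\langle M(z,x),\ H(\Phi)\,\psi_1\cdots\psi_j\big\rangle,
\end{equation}
where $H$ is a monomial, $j\leq mr$, and the $\psi_h$ are tests on $B$. If $z\in Z(M)$, all these values vanish. So $z\in Z(M_{\mathbf a})$, by Proposition \ref{sep} and Lemma \ref{dense}.

Conversely, suppose that $z$ lies in every $Z(M_{\mathbf a})$, and let $x=x(\theta)$ with $b$ large and $\theta$ generic. The values (\ref{vals}) vanish and (\ref{est}) holds. Lemma \ref{holder}, applied to any finite list of the functions $\varphi_j\circ v$, shows that $u$ annihilates every polynomial in them. That is, every rational test vanishes at $M(z,x(\theta))$. By continuity this holds for all $\theta$, and hence at all simple points. By Proposition \ref{sep} and Lemma \ref{dense}, $z\in Z(M)$.
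\end{proof}

\section{Unknown Functions}\label{funsec}

In this section we reduce tame terms to plain ones, and so prove the main theorem. The idea is to replace an application $f(v)$ by the Dirac distribution at the pair consisting of a name for $f$ and the argument $v$. To show that this loses nothing, we turn names back into functions. That step follows the pattern of Friedman's completeness theorem \cite{Fri} and of Berger and Schwichtenberg's inverse of evaluation \cite{BS}.

Fix a tame normal term. Let $\mathcal F$ be the finite set of input function types $F=(B_F\to X_F)$ that occur anywhere in its typing, including those of the form $\top\to X$. Take a new type variable $V_F$ for each $F\in\mathcal F$. For an input type $P$, let $\bar P$ be the result of replacing its outermost function types $F$ by $V_F$. For an output type $B$ and $d\geq0$, define a plain type $B^{[d]}$ by letting $(-)^{[d]}$ fix $R$ and commute with products and with $\oc$, and by
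\[
(P\to B)^{[d]}=\bar P\to B^{[d]},\qquad X^{[0]}=\top,\qquad X^{[d+1]}=\prod_{F:\,X_F=X}\oc\big(V_F\times B_F^{[d]}\big).
\]
The \textbf{height} of a normal term is the greatest number of nested applications $f(v)$ in it. If $x:P\vdash M:B$ is normal of height at most $d$, its \textbf{code} is the plain term $x:\bar P\vdash\code{M}_d:B^{[d]}$ defined by
\[
\code{f(v)}_{d+1}=\iota_F\,\delta\big(f,\code{v}_d\big)\qquad(f:F),
\]
and by commuting with all other constructions of normal terms. Here $\iota_F$ is the inclusion of a factor, and on the right $f$ has type $V_F$.

\begin{theorem}\label{mainthm}
For every tame term $M$, one can compute $Z(M)$. This set is unchanged if the type variables are interpreted by finite-dimensional spaces only. In particular, equality of tame terms in $\CON$ is decidable.
\end{theorem}
\begin{proof}
By Proposition \ref{nf} we may assume that $M$ is normal, of height $D$ say. Let $Z_{\mathrm{fin}}(M)$ be defined like $Z(M)$, using only finite-dimensional interpretations. We prove that
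\[
Z(\code{M}_D)\subseteq Z(M)\subseteq Z_{\mathrm{fin}}(M)\subseteq Z(\code{M}_D).
\]
This suffices, since $Z(\code{M}_D)$ can be computed by Corollary \ref{ground} and Theorem \ref{nest}. The middle inclusion is trivial.

For the first inclusion, take any interpretation, and interpret each $V_F$ as the function space $F$ itself. Then $\bar P=P$. Define bounded linear maps $\ev_d:B^{[d]}\to B$ as follows. On $R$ take the identity, and on products, $\oc B$ and $P\to B$ use functoriality in $B$. On $X^{[0]}$ take zero, and on $X^{[d+1]}$ put
\[
\ev_{d+1}\big(\iota_F\,\delta(f,y)\big)=f(\ev_d(y)).
\]
Bounded linear maps commute with prefixes, so an induction on normal terms gives $\ev_d\circ\code{v}_d=v$. Hence $M(z,-)$ vanishes whenever its code does.

For the last inclusion, suppose that $z\notin Z(\code{M}_D)$. By Lemma \ref{dense} and Proposition \ref{sep}, there are an interpretation of the $V_F$, a point $x$ and a test $\varphi$ with $\varphi(\code{M}_D(z,x))\neq0$. The test $\varphi$ is built from a finite set $S_X^D$ of tests on each $X^{[D]}$. These are built in turn from finite sets $S_X^{D-1}$ of tests on the $X^{[D-1]}$, and so on. Call a test on $B^{[d]}$ \emph{admissible} if the tests on the $X^{[d]}$ from which it is built lie in the sets $S_X^d$. Interpret $X$ as the finite-dimensional space
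\[
X=\prod_{d\leq D}\RR^{S_X^d}.
\]

By simultaneous induction on types, we define a smooth map $\up:\bar P\to P$ for each input type, and a bounded linear functional $\tilde\psi$ on $B$ for each admissible test $\psi$ on $B^{[d]}$. On $R$ both are the identity, and on products they are defined componentwise. The remaining cases are these:
\begin{itemize}
\item On $X$, the functional $\tilde\psi$ is the coordinate indexed by $\psi\in S_X^d$.
\item On $\oc B$, if $\psi=\pair{-}{\psi_1\cdots\psi_k}$, then $\tilde\psi=\pair{-}{\tilde\psi_1\cdots\tilde\psi_k}$.
\item On $P\to B$, if $\psi(h)=\psi_1(h(y))$, then $\tilde\psi(h)=\tilde\psi_1(h(\up y))$.
\item On $\oc P$, put $\up\mu=\pair{\mu}{\delta\circ\up}$.
\item On $F$, we give the coordinates of $(\up f)(y)\in X_F$, for $f\in V_F$ and $y\in B_F$. A test in $S_{X_F}^{d+1}$ selects a factor $F'$ and a monomial $\ell_1\cdots\ell_a\,\psi_1\cdots\psi_k$, where the $\ell_i$ are tests on $V_{F'}$ and the $\psi_i$ are admissible. The corresponding coordinate is $\prod\ell_i(f)\prod\tilde\psi_i(y)$ if $F'=F$, and is $0$ otherwise.
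\end{itemize}
For every normal $v$ of height at most $d$, every admissible $\psi$ and every point $x'$, we have
\[
\tilde\psi\big(v(\up x')\big)=\psi\big(\code{v}_d(x')\big).
\]
This follows by induction on $v$. Both functionals commute with prefixes, and $\pair{\up\mu}{h}=\pair{\mu}{h\circ\up}$. The cases of $\delta(v)$, $\lambda y.v$ and $f(v)$ are the second, third and fifth clauses above. In particular $\tilde\varphi(M(z,\up x))\neq0$, so $z\notin Z_{\mathrm{fin}}(M)$.
\end{proof}

The differential application of Ehrhard and Regnier is the term $\lambda x.\partial_tf(x+t\cdot y)$, and all their types are both input and output types. So the theorem covers their whole calculus.

\begin{corollary}
Extend the simply typed differential $\lambda$-calculus over $\QQ$ with products and with the antiderivative integral at every type. It is decidable whether two terms are equal in $\CON$ for all interpretations of the base types. If they are not, they differ for some finite-dimensional interpretation.
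\end{corollary}

\section{Differential Linear Categories with Antiderivatives}\label{cohsec}

In this section we transfer Theorem \ref{mainthm} to the language of linear logic. \textbf{Formulas} are built from type variables and the unit $R$ by $\otimes$, $\multimap$, $\oc$ and finite biproducts $\times$. They denote objects of $\CON$. The modality and its differential and integral structure are determined by the following equations \cite{BET,Lem}:
\begin{gather*}
\rho(\delta x)=\delta(\delta x)\qquad\varepsilon(\delta x)=x\qquad\Delta(\delta x)=\delta x\otimes\delta x\qquad\mathsf e(\delta x)=1\\
\mathsf m(\delta x\otimes\delta y)=\delta(x\otimes y)\qquad\mathsf m_R(1)=\delta(1)\qquad\mathsf d(\delta x\otimes y)=\partial_t\,\delta(x+ty)\\
\mathsf K^{-1}(\delta x)=\delta(0)+\int\!\!\int\partial_\epsilon\,\delta\big((st+\epsilon)x\big)\,\mathsf{d}s\,\mathsf{d}t .
\end{gather*}
The last equation is the formula of \cite[Section 4]{Lem} for the inverse of $\mathsf K$, evaluated in $\CON$.

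\begin{definition}
The \textbf{structural maps} are the formal expressions generated from these maps, and from those of the symmetric monoidal closed structure and the biproducts, by composition, $\otimes$, $\oc$, currying, tupling and rational linear combinations. \textbf{Input formulas} $P$ and \textbf{output formulas} $B$ are defined by
\begin{gather*}
P::=R\mid H\mid P\otimes P\mid\oc P\mid\textstyle\prod_iP_i\qquad\qquad H::=X\mid B\multimap H\mid\prod_iH_i\\
B::=R\mid X\mid B\otimes B\mid\oc B\mid P\multimap B\mid\textstyle\prod_iB_i .
\end{gather*}
A structural map has \textbf{tame type} if it goes from an input formula to an output formula.
\end{definition}

Structural maps include the interpretations of all proofs of intuitionistic differential linear logic, as well as $\mathsf J^{-1}$ and the integral transformation $\mathsf s$ of \cite{CL,Lem}. Cut formulas are unrestricted. We may also let them contain variables for arbitrary linear maps $B\to H$, each used any number of times.

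\begin{theorem}\label{cohthm}
It is decidable whether two structural maps of the same tame type are equal in $\CON$, for all values of their type variables and map variables.
\end{theorem}
\begin{proof}
Translate each formula $A$ into a type $A^\circ$ by putting
\[
(A\otimes B)^\circ=\oc(A^\circ\times B^\circ),\qquad(A\multimap B)^\circ=A^\circ\to B^\circ,
\]
and leaving the other connectives unchanged. Input and output formulas become input and output types. We define bounded linear maps $\mathsf i:A\to A^\circ$ and $\mathsf r:A^\circ\to A$ with $\mathsf r\circ\mathsf i=1$. They are identities on $R$ and $X$, and are given by functoriality on products and $\oc$. In the other two cases,
\begin{align*}
\mathsf i(a\otimes b)&=\partial_s\partial_t\,\delta(s\cdot\mathsf ia,\ t\cdot\mathsf ib),&\mathsf r(\delta(a,b))&=\mathsf ra\otimes\mathsf rb,\\
\mathsf i(f)&=\mathsf i\circ f\circ\mathsf r,&\mathsf r(h)(a)&=\mathsf r\big(\partial_t\,h(t\cdot\mathsf ia)\big).
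\end{align*}
These equations show, by induction on $A$, that the idempotent $\mathsf i\circ\mathsf r$ is given by a term.

Call a smooth map $g$ between products of formulas \emph{definable} if $g^\circ=\mathsf i\circ g\circ\mathsf r$ is given by a term. Definable maps are closed under composition, tupling, $\partial$ and $\int$. They include the projections, the vector space operations, $\delta$, the map $(a,b)\mapsto a\otimes b$, and evaluation, again by the displayed equations. Moreover, in the presence of further arguments $\gamma$:
\begin{itemize}
\item if $g(\gamma,a)$ is definable, then so is its linear extension to $\oc A$, by the term $\pair{\mu}{\lambda a.g^\circ(\gamma,a)}$;
\item if $g(\gamma,a,b)$ is definable and bilinear in $(a,b)$, then so is its extension to $A\otimes B$, by the term $\pair{\mu}{\lambda(a,b).g^\circ(\gamma,a,b)}$;
\item if $g(\gamma,a)$ is definable and linear in $a$, then so is its currying, by the term $\lambda a.g^\circ(\gamma,a)$.
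\end{itemize}
Together with the equations for the generators, these rules compute a term $g^\circ$ from each structural map $g$, with the map variables as the further arguments. The term is tame when $g$ has tame type. Since $\mathsf r\circ\mathsf i=1$, we have $g_1=g_2$ if and only if $g_1^\circ=g_2^\circ$. Theorem \ref{mainthm} decides the latter.
\end{proof}

A formula without $\multimap$ is both an input and an output formula. So no restriction remains in the language of \cite{Lem}.

\begin{corollary}
It is decidable whether a diagram built from the structural maps of a differential linear category with biproducts and antiderivatives commutes in $\CON$. If it commutes whenever its type variables are finite-dimensional, then it always commutes.
\end{corollary}

On tame sequents, therefore, there is an integral linear logic whose equality of proofs is effective and is both sound and complete for convenient vector spaces. We do not claim that this equality is generated by the axioms of \cite{CL}. The algorithm uses several unbounded searches, and we have no bound on its complexity.

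The restriction to tame types is needed for Lemma \ref{coord}(i). If $c:R\to R$ is an unknown function, then the scalar $c(t)$ is not a polynomial of bounded degree in an integration variable $t$, and the Noetherian argument of Lemma \ref{control} is not available. Whether equality in $\CON$ remains decidable with such unknowns is left open.

\end{document}
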